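# On the differential uniformity of a random permutation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the analysis of S-boxes, the law of the differential uniformity of a random permutation of $\mathbb F_2^n$ is routinely computed as if the entries of its difference table were independent Poisson variables. We prove that the resulting formula is correct, with relative error tending to zero, for probabilities as small as $\exp\{-2^n/n^2\}$. We also locate the scale at which it first acquires a correction factor, compute that factor, and show that a few values further into the tail even the exponent is wrong. As applications we obtain two-point concentration of the differential uniformity, a Poisson limit for the number of large entries, and the range of validity of the usual anomaly computation.

## 1 Introduction

The basic probabilistic fact of differential cryptanalysis concerns one entry of a table. Let $V=\mathbb F_2^n$, $N=2^n$, and let $\pi$ be a uniform random permutation of $V$. A *cell* is a pair $c=(a,b)$ of nonzero elements of $V$. Put
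$$X_c:=\tfrac12\#\{x:\ \pi(x+a)+\pi(x)=b\},\qquad \delta(\pi):=2\max_cX_c .$$
The numbers $2X_c$ form the difference table of $\pi$, and $\delta(\pi)$ is its *differential uniformity* [11]. Each $X_c$ is asymptotically Poisson with mean $1/2$ [3, 8]. Write
$$q_k:=\mathrm{Pn}(1/2)([k,\infty)),\qquad \lambda_k:=(N-1)^2q_k .$$
If the entries were independent, we would have
$$\mathbb P(\delta(\pi)<2k)\approx(1-q_k)^{(N-1)^2}\approx e^{-\lambda_k}.\tag{1.1}$$

O'Connor [12] bounded the expected maximum entry by $2n$, and Hawkes and O'Connor [8] gave bounds on it that hold with high probability. Daemen and Rijmen [3] derived the distribution of the maximum by treating the entries as independent. The same assumption is used in [1, 2] to decide whether a published S-box is too good to have been chosen at random. That use concerns very small probabilities, so it requires control of the *relative* error in (1.1). To our knowledge, (1.1) has not been proved even for bounded $\lambda_k$. Two examples show that it cannot be taken for granted.

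**Example 1.1** Suppose that $\{x,x+a\}$ and $\{z,z+a\}$ are both counted by $X_c$. The other two ways of splitting these four elements into pairs each put two pairs into another cell. Thus $X_c=k$ typically forces $k(k-1)$ further cells to have value at least $2$, and large entries attract one another.

**Example 1.2** For $k=3$, formula (1.1) predicts a probability $e^{-\Theta(N^2)}$, which is far below $1/N!$. However, inversion in $\mathbb F_{2^n}$, with $0\mapsto0$, has differential uniformity at most $4$ [11].

We show that the effect in Example 1.1 is the first obstruction to (1.1), and that it becomes visible exactly when $\lambda_k$ has order $N/k^2$.

Two large entries involve a common element of $V$ with probability of order $k^2/N$. Bounding these interactions in absolute value costs $k^2\lambda_k^2/N$ in the exponent, which is too much once $\lambda_k$ approaches $\sqrt N$. Our main task is to show that they cancel. The proof combines switchings, as in [6], with the lopsided local lemma [4, 9] and its conditional form [7]. Each switching is carried out one cell at a time, in the manner of Lindeberg's replacement argument. This gives a contraction in a weighted norm, a device familiar from the Kirkwood–Salsburg equations [13] and from correlation decay [14].

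Section 2 states the results, and Section 3 gives three applications. All proofs of the main results are in Section 4, where the key estimate is Lemma 4.4.

## 2 The main results

Logarithms are natural, and all implied constants are absolute. For a set $S$ of cells and an integer $k\ge1$, define
$$\mathcal E_S:=\{X_c<k\text{ for all }c\in S\},\qquad \tau:=k^2\lambda_k/N .$$

**Theorem 2.1** *There is a constant $\tau_0>0$ with the following property. If $k\le N^{1/5}$ and $\tau\le\tau_0$, then for every set $S$ of cells, with $\mu=|S|q_k$,*
$$\log\mathbb P(\mathcal E_S)=-\mu+\frac{2k^4\mu^2}{N^2}+O\Big(\frac{k\mu}{N}\Big).\tag{2.1}$$
*In particular,*
$$\mathbb P(\delta(\pi)<2k)=\exp\{-\lambda_k+2\tau^2+O(\tau/k)\}.\tag{2.2}$$

**Remark 2.2** The smallest $k$ covered is $(1+o(1))\log N/\log\log N$, about half the typical value of $\max_cX_c$. Multiplying (2.2) by $N!$ gives an asymptotic formula for the number of permutations of differential uniformity less than $2k$.

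For smaller $k$, it can be much cheaper to make a small part of the permutation algebraic.

**Theorem 2.3** *There is a constant $C$ such that, if $k\ge3$ and $\tau>\tau_0$, then*
$$-\log\mathbb P(\delta(\pi)<2k)\le CN\log N\,\sqrt{\frac{\log(2+k^2\tau)}{k}} .\tag{2.3}$$

**Remark 2.4** For each large $n$, at most three values of $k\ge3$ lie between the range of Theorem 2.1 and the range in which Theorem 2.3 refutes (1.1); see Proposition 3.3. We do not settle these values. The constants have not been computed, so the theorems do not certify numerical values for a fixed size such as $n=8$.

## 3 Examples

Comparing consecutive Poisson probabilities gives
$$2k\le q_{k-1}/q_k\le 2k+1 .\tag{3.1}$$
In particular, $k^2\lambda_k$ is nonincreasing in $k$.

### 3.1 The typical value

Let $k^*$ be the largest $k$ with $\lambda_k\ge k^{-1/2}$. By Stirling's formula, $k^*\sim2\log N/\log\log N$.

**Proposition 3.1** *As $n\to\infty$,*
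$$\sup_{k\ge1}\big|\mathbb P(\delta(\pi)<2k)-e^{-\lambda_k}\big|=O(k^*/N).$$
*Moreover, $\delta(\pi)\in\{2k^*-2,\,2k^*\}$ with probability tending to $1$, and the smaller value has probability $e^{-\lambda_{k^*}}+o(1)$.*

**Proof** In the range of Theorem 2.1, the difference is
$$O\big(e^{-\lambda_k}\{k\lambda_k/N+(k^2\lambda_k/N)^2\}\big).$$
This is $O(k^*/N)$ for $k\le k^*$. It is also $O(k^*/N)$ for $k>k^*$, since then $k\lambda_k\le k^*+1$ and $k^2\lambda_k\le(k^*+1)^2$.

By (3.1), $\lambda_k\ge\sqrt N$ at the lower end of that range, while $\lambda_k\le1/N$ at its upper end. Monotonicity in $k$ therefore deals with all other $k$. Finally, $\lambda_{k^*+1}\to0$ and $\lambda_{k^*-1}\ge2\sqrt{k^*}\to\infty$. ∎

### 3.2 The number of large entries

**Proposition 3.2** *Let $Y_k=\#\{c:X_c\ge k\}$. Under the conditions of Theorem 2.1, uniformly in $0\le t\le1$,*
$$\mathbb E\,t^{Y_k}=\exp\{-\lambda_k(1-t)+O(\tau)\}.$$
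*Hence $Y_k$ converges in distribution to $\mathrm{Pn}(\lambda)$ along any sequence with $n\to\infty$ and $\lambda_k\to\lambda\in(0,\infty)$.*

**Proof** Put each cell into $S$ independently with probability $1-t$. Then $\mathbb E\,t^{Y_k}$ is the average of $\mathbb P(\mathcal E_S)=\exp\{-|S|q_k+O(\tau)\}$. The average of $e^{-|S|q_k}$ is $\exp\{-\lambda_k(1-t)+O(\lambda_kq_k)\}$, and $\lambda_kq_k=O(\tau)$. ∎

### 3.3 Anomalies

**Proposition 3.3** *Let $n\to\infty$ and $3\le k\le N^{1/5}$.*

*(i) If $\tau\le\tau_0$, then $-\log\mathbb P(\delta(\pi)<2k)\sim\lambda_k$. The ratio $\mathbb P(\delta(\pi)<2k)/(1-q_k)^{(N-1)^2}$ tends to $1$ if and only if $\tau\to0$. There are sequences in this range with $\tau\not\to0$.*

*(ii) If $\lambda_k\ge N\sqrt{\log N}(\log\log N)^2$, then $-\log\mathbb P(\delta(\pi)<2k)=o(\lambda_k)$.*

*(iii) For large $n$, at most three values of $k$ satisfy neither condition.*

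**Proof** By (2.2), the ratio in (i) is $\exp\{2\tau^2+O(\tau/k)\}$, and $k\to\infty$. Increasing $n$ by one roughly doubles $\tau$, so for every large $k$ some $n$ gives $\tau\in(\tau_0/3,\tau_0]$.

If $\lambda_k\ge N\log^2N$, then (ii) follows from the lower bound $1/N!$ in Example 1.2. Otherwise $k\sim\log N/\log\log N$, and the right side of (2.3) is $O(N\sqrt{\log N}\log\log N)$.

The two thresholds for $\lambda_k$ differ by a factor $k^{5/2+o(1)}$, so (iii) follows from (3.1). ∎

## 4 The proofs of the main results

We call the elements of $V^2$ *points*, and its rows and columns *lines*. A *matching* is a set of points no two of which lie on a line. A bijection is identified with its graph. For any set $A$ of points, let $X_c(A)$ be the number of pairs $\{u,u+c\}\subset A$, so that $X_c=X_c(\pi)$. The letter $C$ denotes absolute constants.

**Lemma 4.1** *Let $\pi$ be a uniform bijection between two sets of size $M$, and let $\mathcal B$ be a family of nonempty matchings with at most $2k$ points each. Suppose that the load of every line $\ell$ satisfies*
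$$\sum_{B\in\mathcal B:\,B\cap\ell\neq\emptyset}\mathbb P(B\subset\pi)\le\frac1{32k}.$$
*Then the event $\mathcal A$ that $\pi$ contains no member of $\mathcal B$ has probability at least $e^{-M}$. Moreover, for every matching $U$,*
$$\mathbb P(U\subset\pi\mid\mathcal A)\le e^{|U|/(4k)}\,\mathbb P(U\subset\pi).$$

**Proof** Two matchings *conflict* if their union is not a matching. We use two facts from [4, 9].

- Conditioning on the absence of matchings that do not conflict with $U$ does not increase $\mathbb P(U\subset\pi)$.
- Suppose that numbers $x_B\in[0,1)$ satisfy $\mathbb P(B\subset\pi)\le x_B\prod(1-x_{B'})$ for every $B$, the product being over the $B'$ in conflict with $B$. Then, given the absence of any subfamily, $B$ has conditional probability at most $x_B$.

Take $x_B=2\mathbb P(B\subset\pi)$. Since $1-x\ge e^{-2x}$ on $[0,1/2]$, the product of $1-x_B$ over the members meeting any of $j$ given lines is at least $e^{-j/(8k)}$. With $j=4k$ this verifies the hypothesis of the second fact. With $j=M$ it gives the bound on $\mathbb P(\mathcal A)$.

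As in [7], condition first on the absence of the members not in conflict with $U$. The remaining members are then all absent with probability at least $e^{-2|U|/(8k)}$, and the first fact gives the last claim. ∎

Until the proof of Theorem 2.3, we assume the conditions of Theorem 2.1. The constants $C$ do not depend on $\tau_0$. By decreasing $\tau_0$, we may assume that $N$ and $k$ are large.

Put $p_j=2^{-j}/j!$ for $j\ge0$, and $p_j=1$ for $j<0$. Then $e^{-1/2}p_j\le q_j\le p_j$ for $j\ge0$, and so
$$p_{k-1}\le\frac{C\tau_0}{kN},\qquad p_{k-2}\le\frac1N,\qquad p_{k-3}\le\frac kN.\tag{4.1}$$

Fix a set $S$ of cells. We need conditioned permutations in which different cells see different sets of prescribed points. A *frame* $F$ consists of a set $K$ of points meeting equally many rows and columns, together with subsets $K_c\subset K$, $c\in S$, such that
$$m_c:=X_c(K_c)<k .$$
Its *size* is $r=|K|$. A line is *free* if it misses $K$, and a point is free if both its lines are. Let $M$ be the number of free rows.

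Let $Z(F)$ count the bijections $\pi$ from the free rows to the free columns such that
$$X_c(\pi\cup K_c)<k\quad\text{for all }c\in S,$$
and let $\mathbb P_F$ be the uniform law on them. If $\mathbb P_F(U\subset\pi)>0$, adding $U$ to $K$ and to every $K_c$ gives a frame $F+U$. The conditional law of $\pi\setminus U$ given $U\subset\pi$ is then $\mathbb P_{F+U}$.

A *link* of $c$ is either a pair $\{u,u+c\}$ of free points (a *double* link), or a set $\{u\}$ with $u$ free and $u+c\in K_c$ (a *single* link). Distinct links of $c$ are disjoint, and $X_c(\pi\cup K_c)-m_c$ is the number of them contained in $\pi$.

Give every set $U$ of points the *weight* $N^{-|U|}$. For $r\le2k\log N$ and $j\le2k$, the unions of $j$ links of $c$ have total weight at most
$$(1/2+r/N)^j/j!\le Cp_j .\tag{4.2}$$

**Lemma 4.2** *If $r\le2k\log N$, then $Z(F)>0$, and $\mathbb P_F(U\subset\pi)\le CN^{-|U|}$ whenever $|U|\le4k$.*

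**Proof** Let $\mathcal B$ consist of the matchings that are unions of $k-m_c$ links of some $c\in S$. Without conditioning, a matching with at most $4k$ points has probability at most $C$ times its weight.

The links of $c$ meeting a line $\ell$ have total weight at most $(1+|K\cap(\ell+c)|)/N$. The sum of these quantities over all cells is at most $N+r$. At most $r^2$ cells have $m_c>0$. By (4.2), the load of $\ell$ is therefore at most $C(Np_{k-1}+r^3/N)$. This is at most $1/(32k)$ by (4.1) and $k\le N^{1/5}$, so Lemma 4.1 applies. ∎

Put $g_c=p_{k-1-m_c}$. Let $c\in S$, $i\in\{1,2\}$, and let $Y$ be a set of at most two points meeting no link of $c$. Lemma 4.2 and (4.2) give
$$\mathbb P_F\big(X_c(\pi\cup K_c)\ge k-i,\ Y\subset\pi\big)\le Ck^{i-1}g_cN^{-|Y|}.\tag{4.3}$$

Let $U$ be a union of double links of $c$. We call $U$ *generic* if, whenever four points of $K\cup U$ (repetitions allowed) have sum $0$ or $c$, each link of $U$ contains an even number of them.

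**Lemma 4.3** *(i) The unions of $j$ double links of $c$ that are not generic have total weight at most $C(r+j)^3N^{-2}p_{j-1}$.*

*(ii) Let $U$ be generic, and let $c'\ne c$ be a cell of the form $u+s$ with $u\in U$ and $s\in K\cup U$. Then $X_{c'}(K\cup U)\le2$. If $s\in K$ and $c\notin K+K$, then $X_{c'}(K\cup U)=1$.*

**Proof** Consider a link that occurs an odd number of times in a relation. It contains a sum of at most three points taken from $K$ and the other links. Given the other links, this leaves $O((r+j)^3)$ choices for it, which proves (i).

For (ii), genericity shows that a pair in $K\cup U$ with sum $u+s$ must contain $u$ or $u+c$. So it is $\{u,s\}$ or $\{u+c,s+c\}$. If $s\in K$, the second pair lies in $K\cup U$ only if $s+c\in K$. ∎

The next lemma says that conditioning has almost no effect on a single point. For a free point $v$, define
$$d_F(v)=\sum_{c\in S:\ v+c\in K_c}g_c,\qquad h_F=\sum_{c\in S:\ m_c>0}g_c,\qquad \omega_F=\frac{(1+kh_F)e^{r/k}}N .$$

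**Lemma 4.4** *For every frame of size at most $2k\log N$ and every free point $v$,*
$$|M\,\mathbb P_F(v\in\pi)-1|\le C\{d_F(v)+\omega_F\}.$$

**Proof** Let $\Theta$ be the maximum of $|M\mathbb P_F(v\in\pi)-1|/(d_F(v)+\omega_F)$ over the finitely many such $F$ and $v$. We show that
$$\Theta\le C+C\tau_0\Theta,\tag{4.4}$$
which suffices if $\tau_0$ is small. When $r\ge k\log N$, we have $\omega_F\ge1$, and the ratio is bounded by Lemma 4.2. So let $r<k\log N$. We often use the inequality $r+k\le ke^{r/k}$.

*Step 1: switching.* Write $v=(x,y)$. For a free point $(x',y')$ with $x'\ne x$ and $y'\ne y$, put
$$Q_0=\{(x,y),(x',y')\},\qquad Q_1=\{(x,y'),(x',y)\},\qquad W=Q_0\cup Q_1 .$$
Both pairs have the same sum $c^*=(x+x',y+y')$. Let $a_i=\mathbb P_F(Q_i\subset\pi)$, which is $O(N^{-2})$.

Summing over $(x',y')$ gives $\sum a_0=(M-1)\mathbb P_F(v\in\pi)$ and $\sum a_1=1-\mathbb P_F(v\in\pi)$. Hence
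$$M\mathbb P_F(v\in\pi)-1=\sum_{(x',y')}(a_0-a_1).\tag{4.5}$$
The terms with $c^*\in K+K$ contribute $O(r^2/N^2)=O(\omega_F)$. For every other term we prove that
$$|a_0-a_1|\le\frac C{N^2}\Big\{\sum_{w\in W}d_F(w)+(1+\tau_0\Theta)\omega_F\Big\}.\tag{4.6}$$

This implies (4.4). Indeed, for every line $\ell$,
$$\sum_{w\in\ell,\ w\text{ free}}d_F(w)\le r(Np_{k-1}+h_F)\le CN\omega_F,$$
so the three points of $W$ other than $v$ contribute $O(\omega_F)$ when (4.6) is summed.

*Step 2: changing one cell at a time.* Call $c\in S$ *special* if $c=c^*$ or $(W+c)\cap K_c\ne\emptyset$, and *ordinary* otherwise. A *hybrid* is a frame with point set $K'=K\cup W$, in which each ordinary $K_c$ is enlarged by $Q_0$, by $Q_1$ or by nothing. The special $K_c$ are left unchanged. All hybrids have the same free lines, and they have the same numbers $m_c$ as $F$.

Let $Z_\emptyset$ be the count for the hybrid with no enlargements. Let $Z_i$ be the count when $Q_i$ is added for every ordinary cell. Then
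$$Z(F)\,a_i=Z_i(1-\phi_i),$$
where $\phi_i$ is the probability, in the latter hybrid, that $X_c(\pi\cup K_c\cup Q_i)\ge k$ for some special $c$.

Whenever $K_c$ has not been enlarged, the points of $W+c$ lie in no link of $c$, so they may be used in (4.3). The set $Q_i$ adds exactly one pair to $c^*$, and at most two pairs to any other cell. As $c^*\notin K+K$, at most one added pair has a point in $K_c$. Thus (4.3) bounds the contribution of a special cell by $Cg_c$, and
$$\phi_i\le C\Big\{p_{k-1}+\sum_{w\in W}d_F(w)\Big\}.\tag{4.7}$$

For an ordinary cell,
$$X_c(\pi\cup K_c\cup Q_i)=X_c(\pi\cup K_c)+|(Q_i+c)\cap\pi|.\tag{4.8}$$
By (4.3), in any hybrid that does not enlarge $K_c$, this reaches $k$ with probability at most $Cg_c/N$. These bounds sum to at most $C(Np_{k-1}+r^2/N)\le1/2$. Therefore $Z_i\ge Z_\emptyset/2$.

Order the ordinary cells. Let $H_c$ be the hybrid that uses $Q_1$ before $c$, nothing at $c$, and $Q_0$ after $c$. Let $f_{c,i}$ be the $\mathbb P_{H_c}$-probability that (4.8) is at least $k$. Telescoping gives
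$$|Z_0-Z_1|=\Big|\sum_cZ(H_c)(f_{c,1}-f_{c,0})\Big|\le\zeta Z_\emptyset,\qquad \zeta:=\sum_c|f_{c,1}-f_{c,0}|.$$
It follows that
$$|a_0-a_1|\le CN^{-2}(\phi_0+\phi_1+\zeta).\tag{4.9}$$
Indeed, this is trivial if $\phi_0+\phi_1\ge1/2$, and otherwise $Z_\emptyset/Z(F)\le4a_0\le CN^{-2}$.

*Step 3: removing exceptional terms from $\zeta$.* The cells with $m_c>0$ contribute at most $Ch_F/N\le C\omega_F$. If $m_c=0$, then (4.8) and (4.3) give
$$f_{c,i}=\sum_U\sum_{w\in Q_i}\mathbb P_{H_c}(U\cup\{w+c\}\subset\pi)+O(p_{k-2}/N^2),\tag{4.10}$$
where $U$ runs over the unions of $k-1$ links of $c$ in $H_c$. Here we used that $\pi$ contains at most one such union. The error terms sum to $O(1/N)$.

Call $(c,U)$ *regular* if

(a) $U$ is a generic union of double links in $H_c$;

(b) $c\notin K'+K'+K'+K'$;

(c) no point of $W+c$ shares a line with a point of $K'\cup U$.

Condition (b), and the part of (c) concerning $K'$, exclude $O((r+k)^4+(r+k)N)=O((r+k)N)$ cells. For any other cell, (4.2) and Lemma 4.3(i) bound the total weight of the irregular $U$ by
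$$C\Big\{\frac{r+1}N+\frac{(r+k)^3}{N^2}\Big\}p_{k-2}.$$
The term $r/N$ comes from the unions containing a single link. Leaving these unions aside, the irregular pairs have total weight at most $C(r+k)Np_{k-1}$. By Lemma 4.2 and (4.1), they contribute at most $C(r+k)p_{k-1}\le C\omega_F$ to $\zeta$.

The unions containing a single link need a finer estimate. Those with at least two single links have total weight at most $Cr^2p_{k-3}$, summed over all cells, and contribute $O(kr^2/N^2)=O(1/N)$.

Now consider $U=U'\cup\{s+c\}$, where $s\in K_c$ and $U'$ is a union of $k-2$ double links. These have total weight at most $CrNp_{k-2}\le Cr$. We call such a pair $(c,U)$ regular as well if (b) and (c) hold and $U'$ is generic with respect to $K'\cup\{s+c\}$. By the same count as above, the irregular ones have total weight $O(r(r+k)/N)$, and so contribute $O(1/N)$.

*Step 4: cancellation.* Let $(c,U)$ be regular with $\mathbb P_{H_c}(U\subset\pi)>0$, and put $G=H_c+U$. This frame has size at most $r+2k+2\le2k\log N$, and the four points of $W+c$ are free in it.

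Suppose first that $U$ has no single link. By Lemma 4.3(ii) and (4.1),
$$h_G\le h_F+1+C(r+k)^2p_{k-3}\le h_F+2 .$$
Let $w\in W$. The cells counted by $d_G(w+c)$ have the form $c'=w+c+t$ with $t\in K'\cup U$. The cell $c$ itself is not counted, because $w\notin K_c\cup U$. If $t\in K'\setminus\{w\}$, then (a) and (b) show that $X_{c'}(K'\cup U)=0$. If $t\in U$, then $c'=(t+c)+w$, and Lemma 4.3(ii) gives $X_{c'}(K'\cup U)=1$. Hence
$$d_G(w+c)\le(r+2k+2)p_{k-2},\qquad d_G(w+c)+\omega_G\le Ck\omega_F.\tag{4.11}$$

Suppose next that $U=U'\cup\{s+c\}$, and put $K''=K'\cup\{s+c\}$. We check that the same bounds hold. By (b), the only pair in $K''$ with sum $c$ is $\{s,s+c\}$.

- By (b) and genericity, for $t\in K'\setminus\{s\}$ the cell $s+c+t$ has exactly one pair in $K'\cup U$. Together with Lemma 4.3(ii), this again gives $h_G\le h_F+2$.
- For $t\in K'\setminus\{w\}$, any pair in $K'\cup U$ with sum $w+c+t$ must contain $s+c$, so there is at most one.
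- For $t\in U'$, the proof of Lemma 4.3(ii) shows that the cell $(t+c)+w$ has exactly one pair, since $w+c\notin K''$.
- For $t=s+c$, the cell is $w+s$. By (b) and genericity, adding $U$ does not change $m_{w+s}$.

Thus (4.11) holds with an extra term $g_{w+s}$ on the right sides, where $g$ refers to $F$ and is taken to be $0$ outside $S$.

By the definition of $\Theta$, the four numbers $\mathbb P_G(w+c\in\pi)$, $w\in W$, are therefore all within $C\Theta k\omega_F/N$ of the same value. The only exception is a union with a single link for which $(W+s)\cap(K+K)\ne\emptyset$, since otherwise $g_{w+s}\le p_{k-1}$.

In (4.10), two of these four numbers occur for $i=0$ and two for $i=1$, so the common value cancels. Apart from the exception, the regular pairs contribute to $\zeta$ at most
$$CN^2p_{k-1}\cdot\Theta k\omega_F/N\le C\tau_0\Theta\,\omega_F .$$
The exceptional unions contribute at most $Cr/N$, and they occur only if $W$ meets $K+K+K$. More precisely, each pair $(w,s)$ with $w+s\in K+K$ accounts for unions of total weight $O(1)$. We may apply the definition of $\Theta$ to these unions too, keeping the extra term. Their additional contribution is then at most
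$$\frac{C\Theta Np_{k-2}}N\sum_{w\in W}\sum_{s\in K}g_{w+s}\le\frac{C\tau_0\Theta}{N}(rp_{k-1}+h_F)\le C\tau_0\Theta\,\omega_F,$$
where we used $Np_{k-2}\le C\tau_0$.

Altogether, $\zeta\le C(1+\tau_0\Theta)\omega_F$. With (4.7) and (4.9), this proves (4.6). ∎

We pass from points to tails using Bonferroni's inequalities [5, Chapter IV]. If $L$ is a nonnegative integer random variable and $\beta_j=\mathbb E\binom Lj$, then for $1\le i\le k$,
$$\Big|\mathbb P(L\ge i)-\sum_{j=i}^{2k-1}(-1)^{j-i}\binom{j-1}{i-1}\beta_j\Big|\le\binom{2k-1}{i-1}\beta_{2k}.$$
For $\mathrm{Pn}(1/2)$ we have $\beta_j=p_j$. Also $\binom{j-1}{i-1}p_j\le p_ip_{j-i}$ and $p_k\le1/N$. Hence, for bounded $\rho$ and $1/N\le\eta\le1/k$,
$$\beta_j=p_j\{\rho+O((j-i+1)\eta)\}\ \ (i\le j\le2k)\quad\Longrightarrow\quad\mathbb P(L\ge i)=q_i\{\rho+O(\eta)\}.\tag{4.12}$$

From now on, $\pi$ is again a permutation of $V$, and $\mathbb P_S=\mathbb P(\,\cdot\mid\mathcal E_S)$.

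**Lemma 4.5** *Let $c\notin S$. Let $T$ be a matching with $|T|\le4k$ and $X_{c'}(T)\le2$ for all $c'\in S\cup\{c\}$. Then, with $m=X_c(T)$,*
$$\mathbb P_S(X_c\ge k\mid T\subset\pi)=q_{k-m}\{1+O(k^2/N)\}.$$

**Proof** Use the frame with $K=K_{c'}=T$, and define the links of $c$ with $K_c=T$. Then $L=X_c-m$ counts the links of $c$ contained in $\pi$.

There are $N^2/2-O(kN)$ double links. For $j\le2k$, it follows from (4.2) and Lemma 4.3(i) that the generic matchings $U$ formed by $j$ double links have total weight $p_j\{1+O(k^2/N)\}$. All other unions of $j$ links have total weight $O(k^2p_j/N)$, and Lemma 4.2 bounds their contribution to $\beta_j$.

Add the points of a generic $U$ to the frame one at a time. By Lemma 4.3(ii), $X_{c'}(T\cup U)\le2$ for all $c'\in S$. So at every step $h\le Ck^2p_{k-3}\le1/k$. Each cell counted by $d$ has at most one pair before the step, so $d\le8kp_{k-2}$.

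By Lemma 4.4, each step has conditional probability $\{1+O(k/N)\}/N$. Hence $\beta_j=p_j\{1+O(k^2/N)\}$, and (4.12) applies with $i=k-m$. ∎

**Proof of Theorem 2.1** Let $c=(a,b)\notin S$ and $k\le j\le2k$. Let $U$ be a generic matching formed by $j$ links $\{u_i,u_i+c\}$ of the empty frame. Besides $c$, exactly $j(j-1)$ cells contain pairs from $U$, namely $u_i+u_l$ and $u_i+u_l+c$ for $i<l$. Each contains two pairs. Let $S_U$ be the set of those that belong to $S$, and put $S'=S\setminus S_U$. Then
$$\mathbb P_S(U\subset\pi)=\mathbb P_{S'}(U\subset\pi)\,\frac{\mathbb P_{S'}(\mathcal E_S\mid U\subset\pi)}{\mathbb P_{S'}(\mathcal E_S)}.$$

When the points of $U$ are added one at a time under $\mathbb P_{S'}$, we always have $d=h=0$. Lemma 4.4 therefore gives
$$\mathbb P_{S'}(U\subset\pi)=\mathbb P(U\subset\pi)\{1+O(k/N)\}.$$
Next impose the constraints of $S_U$ one at a time, using Lemma 4.5 with $T=U$ for the numerator and $T=\emptyset$ for the denominator. The numerator is $1-|S_U|q_{k-2}+O(k^4/N^2)$, and the denominator is $1+O(k^2q_k)=1+O(1/N)$. Thus
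$$\mathbb P_S(U\subset\pi)=\mathbb P(U\subset\pi)\{1-|S_U|q_{k-2}+O(k/N)\}.\tag{4.13}$$

The sum of $\mathbb P(U\subset\pi)$ over all matchings formed by $j$ links is
$$\binom{N/2}{j}^2j!\,2^j\,\frac{(N-2j)!}{N!}=p_j\prod_{i=0}^{j-1}\frac{N-2i}{N-2i-1}=p_j\{1+O(k/N)\}.$$
By Lemmas 4.2 and 4.3, those that are not generic contribute $O(k^4p_j/N^2)$ under either law.

For a uniformly chosen such matching, with its links randomly ordered and oriented, each of the $j(j-1)$ cells above is uniform on $(V\setminus\{0,a\})\times(V\setminus\{0,b\})$. It therefore lies in $S$ with probability $|S|/N^2+O(1/N)$. Summing (4.13) gives
$$\mathbb E_S\binom{X_c}j=p_j\Big\{1-j(j-1)q_{k-2}\frac{|S|}{N^2}+O\Big(\frac kN\Big)\Big\}.$$
Since $j(j-1)=k^2+O(k(j-k+1))$ and $q_{k-2}\le1/N$, (4.12) yields
$$\mathbb P_S(X_c\ge k)=q_k\Big\{1-k^2q_{k-2}\frac{|S|}{N^2}+O\Big(\frac kN\Big)\Big\}.$$

Finally, build up the given set $S$ one cell at a time. As $q_k\le1/N$,
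$$\log\mathbb P(\mathcal E_S)=-\mu+\frac{k^2q_{k-2}q_k|S|^2}{2N^2}+O\Big(\frac{k\mu}N\Big).$$
By (3.1), $q_{k-2}=4k^2q_k\{1+O(1/k)\}$. Since $k^3\mu^2/N^2\le\tau_0k\mu/N$, this proves (2.1). Taking $S$ to be the set of all cells gives (2.2). ∎

**Proof of Theorem 2.3** Let $\iota$ be the inversion of Example 1.2, so that $X_c(\iota)\le2$ for every cell. Put
$$\gamma=C_1\sqrt{\log(2+k^2\tau)/k},$$
where $C_1$ is a large constant. If $\gamma>1/2$, the lower bound $1/N!$ suffices. Otherwise $k$ is large. Since $\tau>\tau_0$ forces $k=O(\log N)$, so is $N$.

Put each element of $V$ into a set $A$ independently with probability $\gamma$. Let $T$ be the graph of $\iota$ on $A$, and define links with $K=K_c=T$. For a cell $c=(a,b)$, consider the following counts.

- The number of free rows $x$ for which $x+a$ is also free has mean $(1-\gamma)^2N$. The same holds for columns, with $b$ in place of $a$.
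- Single links correspond to the $x\in A$ for which $x+a$ and $\iota^{-1}(\iota(x)+b)$ lie outside $A$. These three elements are distinct for all but at most four $x$, so the mean number of single links is $\gamma(1-\gamma)^2N+O(1)$.

Changing the membership of one element changes each count by at most $3$. By the bounded differences inequality [10], a deviation of $N^{2/3}$ has probability at most $2\exp\{-2N^{1/3}/9\}$. We may therefore fix $A$ so that $|A|$ and all these counts are within $N^{2/3}$ of their means.

Let $M=N-|A|$, and now give a set $U$ the weight $M^{-|U|}$. The links of each cell have total weight
$$\tfrac12(1-\gamma)^2+\gamma(1-\gamma)+O(N^{-1/3})=\tfrac12(1-\gamma^2)+O(N^{-1/3}).$$
Those meeting a given line have total weight at most $2/M$.

Let $\mathcal B$ consist of all matchings that are unions of $k-2$ links of one cell. The load of a line is at most
$$CNp_{k-3}(1-\gamma^2)^{k-3}\le Ck\tau e^{-\gamma^2k/2}\le\frac1{32k},$$
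provided $C_1$ is large enough. By Lemma 4.1, a uniform completion of $T$ contains no member of $\mathcal B$ with probability at least $e^{-N}$. Every such completion has $X_c\le2+(k-3)<k$ for all $c$. Therefore
$$\mathbb P(\delta(\pi)<2k)\ge N^{-|A|}e^{-N}\ge\exp\{-C\gamma N\log N\},$$
which is (2.3). ∎
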